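\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{condition}[theorem]{Condition}
\newtheorem*{assumptionA}{Assumption A}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gs}{\mathcal G_*}
\newcommand{\CC}{\mathcal C}
\newcommand{\FF}{\mathcal F}
\newcommand{\Law}{\mathcal L}
\newcommand{\comp}{\mathsf C}
\newcommand{\compu}{\mathsf C_{\mathrm{Unif}}}
\newcommand{\compmax}{\mathsf C_{\max}}
\newcommand{\hD}{\widehat D}
\newcommand{\mw}{\mathfrak m}
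\newcommand{\ind}{\mathbf 1}

\title[A criterion for local convergence of interacting diffusions]{A necessary and sufficient condition for local weak convergence of interacting diffusions on sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60K35, 60J60; Secondary: 60J80, 60B10, 05C80}
\keywords{interacting diffusions, sparse graphs, local weak convergence, heavy tails, unnormalized interactions}

\begin{document}

\begin{abstract}
Lacker, Ramanan and Wu proved that local weak convergence of graphs marked with initial states passes to the associated systems of interacting diffusions, provided the initial states are uniformly bounded and the coefficients are Lipschitz in an average over neighbors. We allow arbitrary initial states, Lipschitz constants with arbitrary dependence on the degree, and an additional monotone drift. We find one explicit condition on the marked graphs that is necessary and sufficient for the conclusion to hold for all such coefficients. The condition gives sharp thresholds. For averaged interactions and i.i.d.\ initial states, the empirical measure converges along every locally convergent graph sequence if and only if the initial law has a finite mean. On scale-free graphs with degree exponent $\tau\in(2,3)$ the critical tail exponent is $3-\tau$, and on Erd\H{o}s--R\'enyi graphs there is an exact series test. We also find the exact degree condition for unnormalized interactions on rank-one random graphs, and the powers of a confining drift above which the initial states need no restriction.
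\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Problem Description}
Let $G$ be a locally finite graph, let $N_v$ be the set of neighbors of a vertex $v$, and let $(W_v)_{v\in G}$ be independent $d$-dimensional Brownian motions. This paper concerns the system
\begin{equation}\label{eq:SDE}
dX_v(t)=\big[F(X_v(t))+b(t,X_v,X_{N_v})\big]dt+\sigma(t,X_v,X_{N_v})\,dW_v(t),\quad X_v(0)=x_v,\quad v\in G.
\end{equation}
The coefficients $b$ and $\sigma$ are Lipschitz and may depend on the past, $\sigma$ may be degenerate, and $F$ is a monotone vector field. We denote the solution by $X^{G,x}$ and, for finite $G$, its empirical measure by
\[
\mu^{G,x}=\frac1{|G|}\sum_{v\in G}\delta_{X^{G,x}_v}.
\]
Suppose that marked graphs $(G_n,x^n)$ converge locally to $(G,x)$. We ask when the graphs marked with the trajectories converge as well, and when $\mu^{G_n,x^n}$ converges to the law of the particle at the root of $G$.

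Lacker, Ramanan and Wu \cite[Theorems 3.3 and 3.7]{LRW} answered both questions affirmatively for $F=0$ under two restrictions. All initial states lie in a fixed ball, and each neighbor of $v$ enters the coefficients with Lipschitz constant $O(1/|N_v|)$. The first restriction excludes Gaussian initial states. The second excludes drifts such as $\sum_{u\in N_v}\sin(X_u-X_v)$ on Erd\H{o}s--R\'enyi graphs. Neither can simply be deleted. Influence travels through \eqref{eq:SDE} at infinite speed, so the root can feel a large state or a large degree that is too far away for the local topology to detect. Our aim is to determine exactly when this happens.

\subsection{Discussion of Results}

\subsubsection{The criterion}
Let $\alpha$ and $\beta$ be the matrices of Lipschitz constants of $b$ and $\sigma$, indexed by the vertices, and let $o$ be the root. Define
\begin{equation}\label{eq:R}
R_C(G,x)=\sup_{k\ge0}\;C^k\Big[\Big(\frac{\alpha}{k}+\frac{\beta}{\sqrt k}\Big)^k(1+|x|)\Big](o).
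\end{equation}
Theorems \ref{th:law} and \ref{th:prob} show that local convergence, in law or in probability, passes to the particle system for all coefficients with these Lipschitz constants (up to a constant factor) \emph{if and only if} $\{R_C(G_n,x^n)\}_n$ is tight for every $C$. When the condition fails, the root particle of one explicit system is not even tight. In the setting of \cite{LRW} the $k$-th term of \eqref{eq:R} is $O((4C/\sqrt k)^k)$, so the condition holds.

Sufficiency is proved by estimating the $k$-th Picard iterate in a norm with time weight $e^{-kt}$. For necessity we cut the time interval into $k$ pieces and propagate a negative moment across them by the reverse Minkowski inequality. The two arguments produce the same matrix power, up to a factor exponential in $k$.

\subsubsection{Thresholds for the initial states}
For the coefficients of \cite{LRW} and initial states that are i.i.d.\ copies of $\xi$, the criterion gives the following (Theorems \ref{th:mean}, \ref{th:GW} and \ref{th:scalefree}).
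\begin{itemize}
\item Convergence holds along every locally convergent graph sequence if and only if $\E|\xi|<\infty$.
\item On $\mathcal G(n,\theta/n)$ with $\theta>1$, it holds if and only if $\sum_k\theta^k\,\PP(|\xi|>(\epsilon k)^{k/2})<\infty$ for all $\epsilon>0$.
\item On scale-free rank-one graphs with exponent $\tau\in(2,3)$, and for $\PP(|\xi|>r)\asymp r^{-a}$, it holds if and only if $a>3-\tau$.
\end{itemize}
For Markovian coefficients and $F(y)=-|y|^{p-1}y$, no condition on the initial states is needed when $p>3$, or when $p>2$ and $\sigma$ is bounded. Neither exponent can be lowered in general (Theorem \ref{th:confine}).

\subsubsection{Unnormalized interactions}
For drifts that are sums over neighbors, the criterion restricts the degrees. On a supercritical rank-one graph with vertex weight $w$, the exact condition is $\E\exp(cw/\log(e+w))<\infty$ for all $c$ (Theorem \ref{th:sum}). In particular, Erd\H{o}s--R\'enyi graphs are covered.

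\subsection{Outlook}
Besides \cite{LRW}, the closest work is that of Oliveira, Reis and Stolerman \cite{ORS}. They treat additive noise and bounded, normalized pair interactions on weighted networks of at most exponential growth, and they control the influence of distant vertices by a matrix exponential. Our upper bound is in the same spirit. They simulate the unnormalized Kuramoto model, which lies outside their theorems and inside Theorem \ref{th:sum}. Bounded initial states are again assumed in the limit theorems of \cite{LRW2}, and in the recent results of B{\l}aszczyszyn, Yogeshwaran and Yukich \cite{BYY} for diffusions on geometric graphs. For jump processes, Ganguly and Ramanan \cite{GR} allow unnormalized rates by means of percolation arguments.

Sufficient conditions for solving an infinite system on a fixed graph have a longer history; see \cite{SS} for lattices, and \cite{Dal,CD} for geometric graphs of unbounded degree, including dissipative drifts. For linear equations, growth at the scale $e^{ck\log k}$ is known to be critical. It appears in Huang's uniqueness class for the heat equation \cite{Huang} and in the existence criterion of G\"artner and Molchanov for the parabolic Anderson model \cite{GM}. We know of no earlier necessary and sufficient condition for the local convergence of \eqref{eq:SDE}.

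Necessity refers throughout to a class of coefficients. A particular system can converge under weaker hypotheses, as Theorem \ref{th:confine} illustrates, and we do not characterize convergence for each system separately.

Section \ref{se:prelim} sets up notation and Section \ref{se:main} states the results. Sections \ref{se:suff}--\ref{se:emp} prove the criterion, and Section \ref{se:thresholds} derives the thresholds. Two auxiliary arguments are placed in the appendices.

\section{Preliminaries and Notation}\label{se:prelim}

\subsection{Graphs and path spaces}
Graphs are simple, countable and locally finite, and $D_v=|N_v|$. The ball of radius $r$ about the root $o$ is $B_r=B_r(G)$. A \emph{path} is always self-avoiding, and $|\eta|$ is the number of edges of a path $\eta$. A \emph{walk} may repeat vertices and may stand still. The matrix $P$ has entries $P(v,u)=1/D_v$ for $u\in N_v$ and zero otherwise. Inequalities between matrices are entrywise.

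Let $\CC=C(\R_+;\R^d)$, with locally uniform convergence. We put $\|y\|_{*,t}=\sup_{s\le t}|y(s)|$ for $y\in\CC$, and $\|Y\|_{2,t}=\E[\|Y\|_{*,t}^2]^{1/2}$ for a process $Y$. Matrices in $\R^{d\times d}$ carry the Frobenius norm.

\subsection{Local convergence}\label{se:local}
We use the terminology of \cite[Section 2.2]{LRW}. For a Polish space $\mathcal Y$, the Polish space $\Gs[\mathcal Y]$ consists of connected rooted graphs with vertex marks in $\mathcal Y$, up to isomorphism. Convergence means that, for each $r$, the $r$-balls are eventually isomorphic under maps along which the marks converge. The marked component of $v$, rooted at $v$, is $\comp_v(G,y)$, and we write $\compu(G,y)$ when $v$ is uniform. Finite random marked graphs $(G_n,y^n)$ converge to $(G,y)$ \emph{in probability in the local weak sense} if $|G_n|^{-1}\sum_v\delta_{\comp_v(G_n,y^n)}\to\Law(G,y)$ in probability. We include in this definition the requirement that $|G_n|\to\infty$ in probability.

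An \emph{$(r,T)$-test function} is a map $\psi:\Gs[\CC]\to[-1,1]$ that depends only on the marked ball $B_r$ and satisfies $|\psi(G,y)-\psi(G,y')|\le\sum_{v\in B_r}\|y_v-y'_v\|_{*,T}$. By truncation in space and time, every bounded Lipschitz function on $\Gs[\CC]$ is a uniform limit of multiples of test functions. It therefore suffices to check either mode of convergence on test functions.

\subsection{Profiles and tempered functions}
A \emph{profile} consists of four functions $a_0\ge1$, $a_1>0$, $s_0\ge0$, $s_1\ge0$ on $\N_0$. On each graph it defines matrices $\alpha,\beta$ by
\[
\alpha(v,v)=a_0(D_v),\quad \beta(v,v)=s_0(D_v),\qquad \alpha(v,u)=a_1(D_v),\quad \beta(v,u)=s_1(D_v)\quad(u\in N_v),
\]
with all other entries zero. Set $Q_k=\alpha/k+\beta/\sqrt k$ for $k\ge1$, and $Q_0^0=I$. For $f:G\to\R_+$ and $C>0$, let
\[
[f]_C=\sup_{k\ge0}C^k(Q_k^kf)(o).
\]
We call $f$ \emph{tempered} if $[f]_C<\infty$ for every $C$. We call $(G,x)\in\Gs[\R^d]$ \emph{admissible} if $v\mapsto1+|x_v|$ is tempered, that is, if $R_C(G,x)=[1+|x|]_C$ is finite for every $C$. Finite marked graphs are admissible, since on them $Q_k\to0$ in norm.

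\begin{lemma}\label{le:Q}
For $j,k,r\ge0$, $C\ge1$ and $f\ge0$,
\begin{equation}\label{eq:Q}
(Q_j^jQ_k^kf)(o)\le C^{-j-k}[f]_{eC},\qquad \sum_{v\in B_r}(Q_k^kf)(v)\le\kappa_r(G)\,C^{-k}[f]_{eC},
\end{equation}
where $\kappa_r(G)<\infty$ depends only on $B_r(G)$ and the profile.
\end{lemma}
\begin{proof}
For $j\ge1$ we have $Q_j\le(1+k/j)Q_{j+k}$, and so $Q_j^j\le e^kQ_{j+k}^j$. Hence $Q_j^jQ_k^k\le e^{j+k}Q_{j+k}^{j+k}$, which gives the first bound. Since $a_0,a_1>0$, the entries $Q_r^r(o,v)$, $v\in B_r$, are positive, and they are determined by $B_r$. The second bound follows from the first with $j=r$ and $\kappa_r=1/\min_{v\in B_r}Q_r^r(o,v)$.
\end{proof}

\section{Main results}\label{se:main}

\subsection{The model}
Fix a profile. The coefficients $b$ and $\sigma$ take values in $\R^d$ and $\R^{d\times d}$. Their arguments are $t\ge0$, $y\in\CC$ and a tuple $z=(z_1,\dots,z_j)\in\CC^j$ of any length $j\ge0$. They are progressively measurable and symmetric in $z_1,\dots,z_j$.

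\begin{assumptionA}
The map $F:\R^d\to\R^d$ is continuous, $F(0)=0$, and $\langle F(y)-F(y'),y-y'\rangle\le0$. For each $T$ there is $K_T\ge1$ such that, for all $t\le T$ and all $j$,
\begin{align*}
|b(t,y,z)-b(t,y',z')|&\le K_T\Big(a_0(j)\|y-y'\|_{*,t}+a_1(j)\sum_{i\le j}\|z_i-z_i'\|_{*,t}\Big),\\
|\sigma(t,y,z)-\sigma(t,y',z')|&\le K_T\Big(s_0(j)\|y-y'\|_{*,t}+s_1(j)\sum_{i\le j}\|z_i-z_i'\|_{*,t}\Big),\\
\int_0^T\big(|b(t,0,0)|^2+|\sigma(t,0,0)|^2\big)dt&\le K_T^2\big(a_0(j)+ja_1(j)+s_0(j)+js_1(j)\big)^2 .
\end{align*}
\end{assumptionA}

The case $F=0$, $\alpha=\beta=I+P$ is Assumption A$'$ of \cite{LRW}, with the bound at the origin understood to be uniform in the degree, as it is used in \cite[Lemma 4.1]{LRW}. The term $F$ accommodates, for example, double-well potentials.

With $e_1$ the first coordinate vector, the following \emph{extremal system} satisfies Assumption A:
\begin{equation}\label{eq:ext}
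dX_v(t)=(\alpha U(t))_v\,e_1\,dt+(\beta U(t))_v\,dW_v(t),\qquad U_v(t)=1+\|X_v\|_{*,t},\qquad X_v(0)=x_v.
\end{equation}

\begin{theorem}\label{th:wp}
Let $(G,x)\in\Gs[\R^d]$.
\begin{enumerate}[label=(\roman*)]
\item If $(G,x)$ is admissible and Assumption A holds, then \eqref{eq:SDE} has a strong solution $X^{G,x}$ for which $v\mapsto\|X_v^{G,x}\|_{2,T}$ is tempered for each $T$. It is pathwise unique among solutions with this property.
\item If $(G,x)$ is not admissible, then \eqref{eq:ext} has no weak solution on $[0,\infty)$.
\end{enumerate}
\end{theorem}

For instance, with $\alpha=\beta=I+P$, the graph $\Z$ with $|x_v|=|v|^{|v|/2}$ is not admissible. Thus \cite[Theorem 3.1]{LRW}, which is stated for arbitrary $x$, needs a growth restriction. This does not affect the convergence theorems of that paper, where $x$ is bounded.

\subsection{Local convergence of particle systems}

\begin{condition}\label{cond}
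For every $C\ge1$, the real random variables $R_C(G_n,x^n)$, $n\in\N$, are tight. For finite unrooted graphs, this is required of $\compu(G_n,x^n)$.
\end{condition}

\begin{theorem}[Convergence in law]\label{th:law}
Let $(G_n,x^n)$ be almost surely admissible random elements of $\Gs[\R^d]$ that converge in law to $(G,x)$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item Condition \ref{cond} holds.
\item The limit $(G,x)$ is almost surely admissible and, for all coefficients satisfying Assumption A, $(G_n,X^{G_n,x^n})$ converges in law to $(G,X^{G,x})$ in $\Gs[\CC]$.
\item For the extremal system, the root particles $X^{G_n,x^n}_o$ are tight in $\CC$.
\end{enumerate}
\end{theorem}

The path dependence of \eqref{eq:ext} is not essential. Appendix \ref{ap:markov} gives a Markovian system, with four more coordinates, that can replace it in (iii).

\subsection{Convergence of empirical measures}

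\begin{theorem}[Convergence in probability]\label{th:prob}
Let finite random marked graphs $(G_n,x^n)$ converge in probability in the local weak sense to $(G,x)$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item Condition \ref{cond} holds.
\item The limit $(G,x)$ is almost surely admissible and, for all coefficients satisfying Assumption A, $(G_n,X^{G_n,x^n})$ converges in probability in the local weak sense to $(G,X^{G,x})$. In particular, $\mu^{G_n,x^n}\to\Law(X_o^{G,x})$ in probability.
\item For the extremal system, the random measures $\mu^{G_n,x^n}$ are tight.
\end{enumerate}
\end{theorem}

The result of \cite{LRW} on connected components extends in the same way. Of the hypotheses of \cite[Theorem 6.4]{LRW}, we need only the one on the size of the largest component $\compmax(G_n)$.

\begin{corollary}\label{co:comp}
In the setting of Theorem \ref{th:prob}, suppose that Assumption A and Condition \ref{cond} hold, and that $|\compmax(G_n)|/|G_n|\to\PP(|G|=\infty)$ in probability. Then $\mu^{\compu(G_n,x^n)}$ converges in law to the random measure that equals $\mu^{G,x}$ if $|G|<\infty$ and $\Law(X^{G,x}_o\mid|G|=\infty)$ otherwise.
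\end{corollary}

\subsection{Averaged interactions}\label{se:avg}
In this subsection and the next, $(G_n,x^n)$ converges as in Theorem \ref{th:prob}. We say that the initial states are i.i.d.\ if, given the graph, they are independent copies of a fixed random vector $\xi$. In that case convergence of the unmarked graphs implies convergence of the marked ones \cite[Corollary 2.16]{LRW}.

There are two \emph{averaged profiles}, distinguished by an exponent $\gamma$:
\[
\alpha=\beta=I+P,\quad\gamma=\tfrac12;\qquad\text{or}\qquad\alpha=I+P,\quad\beta=I,\quad\gamma=1 .
\]
The first is that of \cite{LRW}. In the second, $\sigma$ does not depend on the states of the neighbors. The next three theorems apply to both.

\begin{theorem}[Arbitrary graphs]\label{th:mean}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Condition \ref{cond} holds if $\E[\,|x^n_v|\mid G_n]$ is bounded by a constant independent of $n$ and $v$. It also holds if the variables $|G_n|^{-1}\sum_vD_v|x^n_v|$ are tight.
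\item If $\E|\xi|=\infty$, there are deterministic graphs of bounded average degree, converging to $\Z$, on which Condition \ref{cond} fails for i.i.d.\ initial states.
\end{enumerate}
\end{theorem}

For Cauchy initial states the limit in (ii) is admissible. So Condition \ref{cond} cannot be read off from the limit alone.

\begin{theorem}[Finite branching number]\label{th:GW}
Suppose $G$ is a unimodular Galton--Watson tree whose non-root vertices have $\hD$ children, with $\theta=\E\hD>1$ and $\E[\hD\log^+\hD]<\infty$. Suppose also that
\begin{equation}\label{eq:vol}
\sup_{n,k}\theta^{-k}\,\E|B_k(\compu(G_n))|<\infty .
\end{equation}
For i.i.d.\ initial states, Condition \ref{cond} holds if and only if
\begin{equation}\label{eq:series}
\sum_{k\ge1}\theta^k\,\PP\big(|\xi|>(\epsilon k)^{\gamma k}\big)<\infty\qquad\text{for every }\epsilon>0 .
\end{equation}
\end{theorem}

For tails $\PP(|\xi|>r)=\exp(-(c+o(1))\log r/\log\log r)$, the transition is at $c=\gamma^{-1}\log\theta$.

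\begin{remark}
Counting paths gives \eqref{eq:vol} for $\mathcal G(n,\theta/n)$ and for random $(\theta+1)$-regular graphs. It also gives \eqref{eq:vol} for a uniform graph on $n$ vertices with prescribed degrees, if $M=\sum_vD_v\asymp n$ and $\theta_n=\sum_vD_v(D_v-1)/M\le\theta+O(1/\log n)$. Indeed, in the random pairing the mean number of paths of length $\ell$ from a uniform root is at most $(M/n)\theta_n^{\ell-1}(1-2\ell/M)^{-\ell}$. This is $O(\theta^\ell)$ as long as $\theta^\ell\le n$, and for larger radii $|B_k|\le n$ suffices. Finally, the pairing is simple with probability bounded away from zero, because $\sum_vD_v^2=O(M)$ \cite{Janson}.
\end{remark}

To treat heavy-tailed degrees, let $w$ be a random variable with $w\ge w_0$ for a constant $w_0>0$, and with $\mw=\E w<\infty$. The \emph{rank-one graph} has $n$ vertices with i.i.d.\ weights $w_v$ distributed as $w$. Given the weights, edges are present independently with probabilities $1\wedge(w_uw_v/n)$. This graph converges in probability in the local weak sense to a unimodular Galton--Watson tree \cite[Chapter 3]{vdH}. The root has $\mathrm{Poisson}(\mw w)$ children, and the other vertices have $\hD\sim\mathrm{Poisson}(\mw w^*)$ children, where $w^*$ is the size-biased version of $w$. Thus $\theta=\E w^2$, and constant weights give $\mathcal G(n,\theta/n)$.

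\begin{theorem}[Scale-free graphs]\label{th:scalefree}
Let $G_n$ be the rank-one graph with $\PP(w>r)\asymp r^{1-\tau}$ as $r\to\infty$, where $2<\tau<3$, and let the initial states be i.i.d. Condition \ref{cond} holds if $\E|\xi|^p<\infty$ for some $p>3-\tau$. It fails if $\liminf_{r\to\infty}r^{3-\tau}\PP(|\xi|>r)>0$.
\end{theorem}

\subsection{Unnormalized interactions}
The \emph{summed profile} is
\[
a_0(j)=1+j,\qquad a_1(j)=1,\qquad s_i(j)=a_i(j)/\sqrt{1+2j},\quad i=0,1 .
\]
It admits all coefficients of the averaged profiles. It also admits every drift $\sum_{u\in N_v}h(X_v(t),X_u(t))$ with $h$ Lipschitz, and every diffusion coefficient given by such a sum divided by $\sqrt{D_v}$.

\begin{theorem}\label{th:sum}
Consider the summed profile.
\begin{enumerate}[label=(\roman*)]
\item Condition \ref{cond} holds if, for some $p>1$ and every $c>0$, the variables $|G_n|^{-1}\sum_v(e^{cD_v}+|x_v^n|^p)$ are tight.
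\item Let $G_n$ be a rank-one graph with $\E w^2\in(1,\infty]$, and let the initial states be i.i.d.\ with $\E|\xi|^p<\infty$ for some $p>0$. Then Condition \ref{cond} holds if and only if
\begin{equation}\label{eq:wcond}
\E\exp\big(cw/\log(e+w)\big)<\infty\qquad\text{for every }c>0 .
\end{equation}
\end{enumerate}
\end{theorem}

\subsection{Confining drifts}

\begin{theorem}\label{th:confine}
Let $\alpha=\beta=I+P$ and $F(y)=-|y|^{p-1}y$ with $p\ge1$. Consider coefficients $b,\sigma$ that satisfy Assumption A and are functions of the current states only.
\begin{enumerate}[label=(\roman*)]
\item Suppose $p>3$, or suppose $p>2$ and $\sigma$ is bounded. Then the iteration of Section \ref{se:suff} converges to a strong solution $X^{G,x}$ for every $(G,x)\in\Gs[\R^d]$. Local convergence of $(G_n,x^n)$ to $(G,x)$, in law or in probability, implies the same convergence of $(G_n,X^{G_n,x^n})$ to $(G,X^{G,x})$.
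\item The last implication fails for some $b$, with $\sigma=0$, if $p\le2$. It fails for some $\sigma$, with $b=0$, if $p\le3$ and $d\ge3$.
\end{enumerate}
\end{theorem}

\section{Local convergence of particle systems}\label{se:suff}

Assumption A is in force in this section. We start from a standard estimate for one particle, proved in Appendix \ref{ap:one}.

\begin{lemma}\label{le:one}
Let $B$ and $\Sigma$ be progressively measurable with $\E\int_0^T(|B|^2+|\Sigma|^2)ds<\infty$ for all $T$. For each $y\in\R^d$, the equation $dZ=(F(Z)+B)dt+\Sigma\,dW$, $Z(0)=y$, has a unique continuous adapted solution. If $Z'$ corresponds to $(y',B',\Sigma')$, then
\[
\|Z-Z'\|_{2,t}\le7\Big(|y-y'|+\int_0^t\E[|B-B'|^2]^{1/2}ds+\Big(\int_0^t\E|\Sigma-\Sigma'|^2ds\Big)^{1/2}\Big).
\]
\end{lemma}

Fix $(G,x)$, and let $\phi_v$ solve $\dot\phi_v=F(\phi_v)$, $\phi_v(0)=x_v$. By monotonicity, $\phi_v(t)$ is $1$-Lipschitz in $x_v$, and $|\phi_v(t)|\le|x_v|$. Let $\mathcal H$ be the set of families $Y=(Y_v)_{v\in G}$ of continuous adapted processes with $\|Y_v\|_{2,T}<\infty$ for all $v$ and $T$. For $Y\in\mathcal H$, let $(\Gamma Y)_v$ be the solution of
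\[
dZ=\big(F(Z)+b(t,Y_v,Y_{N_v})\big)dt+\sigma(t,Y_v,Y_{N_v})\,dW_v,\qquad Z(0)=x_v .
\]
Comparison with $\phi_v$ in Lemma \ref{le:one} shows that $\Gamma Y\in\mathcal H$. Define the iterates $X^{(k)}=\Gamma^k\phi$. The same comparison gives $\|X_v^{(1)}-X^{(0)}_v\|_{2,T}\le7g^T(v)$, where
\[
g^T(v)=\int_0^T|b(t,\phi_v,\phi_{N_v})|\,dt+\Big(\int_0^T|\sigma(t,\phi_v,\phi_{N_v})|^2dt\Big)^{1/2}.
\]
Assumption A yields $g^T\le c_TQ_1(1+|x|)$ with $c_T$ independent of $(G,x)$. Hence, by \eqref{eq:Q},
\begin{equation}\label{eq:gR}
[g^T]_C\le c_TR_{eC}(G,x),\qquad C\ge1 .
\end{equation}

\begin{lemma}\label{le:iter}
Let $Y,Y'\in\mathcal H$, $\Delta(v)=\|Y_v-Y'_v\|_{2,T}$ and $L=7K_Te^T$. Then
\[
\|(\Gamma^kY)_v-(\Gamma^kY')_v\|_{2,T}\le L^k(Q_k^k\Delta)(v),\qquad k\ge0,\ v\in G.
\]
\end{lemma}
\begin{proof}
Fix $k\ge1$ and put $\Delta_i(v)=\sup_{t\le T}e^{-kt}\|(\Gamma^iY)_v-(\Gamma^iY')_v\|_{2,t}$. By Minkowski's inequality, the values of $b$ at $(s,v)$ along $\Gamma^iY$ and $\Gamma^iY'$ differ in $L^2(\PP)$ by at most $K_Te^{ks}(\alpha\Delta_i)(v)$. The values of $\sigma$ differ by at most $K_Te^{ks}(\beta\Delta_i)(v)$. We have $\int_0^te^{ks}ds\le e^{kt}/k$ and $(\int_0^te^{2ks}ds)^{1/2}\le e^{kt}/\sqrt k$, so Lemma \ref{le:one} gives $\Delta_{i+1}\le7K_TQ_k\Delta_i$. Apply this $k$ times, use $\Delta_0\le\Delta$, and remove the weight at the cost of a factor $e^{kT}$.
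\end{proof}

Suppose now that $g^T$ is tempered for every $T$. Lemma \ref{le:iter} gives
\begin{equation}\label{eq:incr}
\|X_v^{(k+1)}-X_v^{(k)}\|_{2,T}\le7L^k(Q_k^kg^T)(v).
\end{equation}
By \eqref{eq:Q} with $C=2L$, the iterates converge to a limit $X=X^{G,x}\in\mathcal H$, and
\begin{equation}\label{eq:approx}
\sum_{v\in B_r}\|X_v-X_v^{(m)}\|_{2,T}\le14\,\kappa_r(G)\,2^{-m}[g^T]_{2eL}.
\end{equation}
Each row of $Q_1$ has finitely many nonzero entries, so Lemma \ref{le:iter} with $k=1$ shows that $\Gamma X=X$. Thus $X$ is a strong solution of \eqref{eq:SDE}.

\begin{proof}[Proof of Theorem \ref{th:wp}(i)]
By \eqref{eq:gR} the construction above applies. Let $\Delta(v)=\|X_v-\phi_v\|_{2,T}$. For $C\ge2L$, \eqref{eq:incr} and \eqref{eq:Q} give
\[
(Q_j^j\Delta)(o)\le7\sum_{k\ge0}L^kC^{-j-k}[g^T]_{eC}\le14\,C^{-j}[g^T]_{eC}.
\]
So $\Delta$ is tempered, and hence so is $\|X_v\|_{2,T}\le|x_v|+\Delta(v)$. Let $Y$ be another solution with this property, driven by the same Brownian motions. Both $X$ and $Y$ are fixed points of $\Gamma$, and $v\mapsto\|X_v-Y_v\|_{2,T}$ is tempered. Letting $k\to\infty$ in Lemma \ref{le:iter} and using \eqref{eq:Q}, we get $X=Y$.
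\end{proof}

We prove convergence under a hypothesis on $g^T$, because Theorem \ref{th:confine} will need this form.

\begin{proposition}\label{pr:law}
Suppose $(G_n,x^n)\to(G,x)$ in law, and
\begin{equation}\label{eq:gtight}
\{[g^T]_C(G_n,x^n)\}_{n}\ \text{ is tight in $\R$ for all $C$ and $T$.}
\end{equation}
Then almost surely every $g^T$ is tempered on $(G,x)$, and $(G_n,X^{G_n,x^n})\to(G,X^{G,x})$ in law.
\end{proposition}
\begin{proof}
Each $(Q_k^kg^T)(o)$ is a continuous function on $\Gs[\R^d]$, so $[g^T]_C$ is lower semicontinuous. The portmanteau theorem and \eqref{eq:gtight} show that $[g^T]_C(G,x)<\infty$ almost surely. By monotonicity in $C$ and $T$, this holds for all $C$ and $T$ simultaneously.

Let $\psi$ be an $(r,T)$-test function. For a deterministic marked graph, set $\Psi=\E\psi(G,X)$ and $\Psi_m=\E\psi(G,X^{(m)})$. The processes $X_v^{(m)}$, $v\in B_r$, are determined by the ball $B_{r+m}$ and the initial states and Brownian motions in it. By Lemma \ref{le:one} and induction on $m$, they are Lipschitz in those initial states for the norm $\|\cdot\|_{2,T}$. Hence $\Psi_m$ is bounded and continuous on $\Gs[\R^d]$. By \eqref{eq:approx},
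\begin{equation}\label{eq:eps}
\E|\psi(G,X)-\psi(G,X^{(m)})|\le\epsilon_m(G,x):=2\wedge\big(14\,\kappa_r(G)2^{-m}[g^T]_{2eL}\big).
\end{equation}
In particular $\Psi=\lim_m\Psi_m$ is measurable, so the law of the particle system on a random marked graph is well defined. The function $\kappa_r$ is continuous, so $\kappa_r(G_n)$ is tight. Together with \eqref{eq:gtight} this gives
\begin{equation}\label{eq:eps0}
\lim_{m\to\infty}\Big(\E\,\epsilon_m(G,x)+\sup_n\E\,\epsilon_m(G_n,x^n)\Big)=0 .
\end{equation}
Since $\E\Psi_m(G_n,x^n)\to\E\Psi_m(G,x)$ for each $m$, the same holds for $\Psi$.
\end{proof}

\section{A matching lower bound}\label{se:nec}

A lower bound on a positive moment would not rule out tightness. We therefore bound a negative moment from above.

\begin{proposition}\label{pr:lower}
Let $(G,x)\in\Gs[\R^d]$, $C\ge1$ and $T=(160\,C)^2$. Every weak solution of \eqref{eq:ext} on $[0,T]$ satisfies
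\[
\E\big[U_o(T)^{-1/2}\big]\le R_C(G,x)^{-1/2}.
\]
\end{proposition}
\begin{proof}
\textbf{Step 1.} Fix $v$ and $0\le t<t+h\le T$. Put
\[
A=(\alpha U(t))_v>0,\qquad S=(\beta U(t))_v,\qquad q=hA+\sqrt h\,S .
\]
We claim that
\begin{equation}\label{eq:onestep}
\E\big[U_v(t+h)^{-1/2}\mid\FF_t\big]\le(q/160)^{-1/2}.
\end{equation}
Let $Y(s)$ be the first coordinate of $X_v(t+s)-X_v(t)$. Since $U$ is nondecreasing, $Y$ has drift at least $A$ and diffusion coefficient at least $S$. Fix $\delta\in(0,1]$, let $r=\delta q$, and let $\zeta$ be the minimum of $h$ and the exit time of $Y$ from $(-r,r)$. Up to time $\zeta$, the process $(Y+2r)^2$ starts at $4r^2$, is at most $9r^2$, and has drift at least $2rA+S^2$. Optional stopping, after localization, gives
\[
\PP(\zeta=h\mid\FF_t)\le\frac{\E[\zeta\mid\FF_t]}h\le\frac{5r^2}{2rhA+hS^2}\le20\,\delta .
\]
The last inequality holds because either $hA\ge q/2$ or $hS^2\ge q^2/4$. If $U_v(t+h)\le r/2$, then $|Y|<r$ on $[0,h]$, and so $\zeta=h$. Therefore $\PP(U_v(t+h)\le yq\mid\FF_t)\le40y$ for all $y>0$. It follows that
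\[
\E\big[(U_v(t+h)/q)^{-1/2}\mid\FF_t\big]\le\int_0^\infty\big(1\wedge40z^{-2}\big)dz=\sqrt{160},
\]
which is \eqref{eq:onestep}.

\textbf{Step 2.} For a positive random variable $Z$, write $\|Z\|_-=\E[Z^{-1/2}]^{-2}$. This functional is positively homogeneous, and it is superadditive by the reverse Minkowski inequality. Let $u_v(t)=\|U_v(t)\|_-$ and $H=h\alpha+\sqrt h\,\beta$. Taking expectations in \eqref{eq:onestep},
\[
160\,u_v(t+h)\ge\|(HU(t))_v\|_-\ge(Hu(t))_v .
\]
Choose $h=T/k$. As $T\ge1$, we have $H\ge\sqrt T\,Q_k=160\,C\,Q_k$. Iterating $k$ times from $u(0)=1+|x|$ yields $u_o(T)\ge C^k(Q_k^k(1+|x|))(o)$. This also holds for $k=0$, and we take the supremum over $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:wp}(ii)]
If $R_C(G,x)=\infty$, Proposition \ref{pr:lower} forces $U_o(T)=\infty$ almost surely. This is impossible for a continuous process.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:law}]
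Assume (i). Since $R_C$ is lower semicontinuous, $(G,x)$ is almost surely admissible. The rest of (ii) follows from \eqref{eq:gR} and Proposition \ref{pr:law}. Statement (ii) implies (iii) because the mark at the root is a continuous function on $\Gs[\CC]$.

Assume (iii), and fix $C$ and $T$ as in Proposition \ref{pr:lower}. Markov's inequality gives $\PP(U_o(T)\le\ell\mid G_n,x^n)\le(\ell/R_C(G_n,x^n))^{1/2}$. Hence
\[
\PP\big(R_C(G_n,x^n)>M\big)\le\PP\big(1+\|X_o^{G_n,x^n}\|_{*,T}>\ell\big)+\sqrt{\ell/M}.
\]
With $\ell=\sqrt M$, the right side tends to zero as $M\to\infty$, uniformly in $n$. This is (i).
\end{proof}

\section{Convergence of empirical measures}\label{se:emp}

The iterates $X^{(m)}$ have finite range of dependence. This takes the place of the correlation decay estimates of \cite{LRW}.

\begin{proposition}\label{pr:prob}
Suppose Assumption A holds, $(G_n,x^n)$ converges to $(G,x)$ in probability in the local weak sense, and $\compu(G_n,x^n)$ satisfies \eqref{eq:gtight}. Then $(G_n,X^{G_n,x^n})$ converges to $(G,X^{G,x})$ in the same sense.
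\end{proposition}
\begin{proof}
Use the notation of the proof of Proposition \ref{pr:law}, and let
\[
\Theta_n=\frac1{|G_n|}\sum_v\psi(\comp_v(G_n,X)),\qquad\Theta_{n,m}=\frac1{|G_n|}\sum_v\psi(\comp_v(G_n,X^{(m)})).
\]
By \eqref{eq:eps} and \eqref{eq:eps0}, $\sup_n\E|\Theta_n-\Theta_{n,m}|\to0$ as $m\to\infty$. Given $(G_n,x^n)$, the mean of $\Theta_{n,m}$ is $|G_n|^{-1}\sum_v\Psi_m(\comp_v(G_n,x^n))$, which tends to $\E\Psi_m(G,x)$ in probability. Summands at distance greater than $2(r+m)$ are conditionally independent. The expected conditional variance is therefore at most
\[
\E\big[\,|B_{2(r+m)}(\compu(G_n))|/|G_n|\,\big].
\]
This tends to zero, since the ratio is at most one, its numerator is tight, and $|G_n|\to\infty$. So $\Theta_{n,m}\to\E\Psi_m(G,x)$ in probability. Letting $m\to\infty$ gives $\Theta_n\to\E\Psi(G,x)$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:prob}]
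The sequence $\compu(G_n,x^n)$ converges in law to $(G,x)$. Thus (i) implies (ii) by Theorem \ref{th:law}, \eqref{eq:gR} and Proposition \ref{pr:prob}. Clearly (ii) implies (iii). A tight family of random probability measures has tight mean measures, and the mean of $\mu^{G_n,x^n}$ is the law of the root particle on $\compu(G_n,x^n)$. So (iii) implies (i) by Theorem \ref{th:law}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:comp}]
We approximate membership in the giant component by a local event, as in \cite{vdHgiant}. For $j\in\N$, the set $\{|G|\le j\}$ is open and closed in $\Gs[\CC]$, and the empirical measure is continuous on it. Hence, for bounded continuous $\Phi$,
\begin{equation}\label{eq:small}
\E\big[\Phi(\mu^{\compu(G_n,x^n)});\,|\compu(G_n)|\le j\big]\to\E\big[\Phi(\mu^{G,x});\,|G|\le j\big].
\end{equation}
If $\PP(|G|=\infty)=0$, let $j\to\infty$ to conclude. Otherwise, let $V_{n,j}$ be the union of the components with more than $j$ vertices. It contains $\compmax(G_n)$ with probability tending to one. For $f\in C_b(\CC)$, Theorem \ref{th:prob} and the hypothesis give
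\[
\frac1{|G_n|}\sum_{v\in V_{n,j}}f(X_v)\to\E[f(X^{G,x}_o);|G|>j],\qquad\frac{|V_{n,j}\setminus\compmax(G_n)|}{|G_n|}\to\PP(j<|G|<\infty)
\]
in probability. Letting $j\to\infty$ shows that the empirical measure of $\compmax(G_n)$ converges in probability to $\Law(X_o^{G,x}\mid|G|=\infty)$. The root falls in $\compmax(G_n)$ with limiting probability $\PP(|G|=\infty)$, and in $V_{n,j}\setminus\compmax(G_n)$ with limiting probability $\PP(j<|G|<\infty)$. Combine these facts with \eqref{eq:small} and let $j\to\infty$.
\end{proof}

\section{Sharp thresholds}\label{se:thresholds}

In this section $o$ is a uniform vertex of $G_n$, or the root of $G$, and we omit the superscript on $x^n$. Any fixed term of the supremum in \eqref{eq:R} is tight by local convergence, so only large $k$ matter in verifying Condition \ref{cond}. To disprove the condition, it is enough by Theorem \ref{th:prob} to show that the limit is inadmissible with positive probability. We will use the usual loop-erasure decomposition in the following form.

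\begin{lemma}\label{le:loop}
Let $H\ge0$ be a matrix supported on the diagonal and the edges, and let the weight $H(\omega)$ of a walk $\omega$ be the product of the entries along it. Consider the walks of length $k$ from $o$ that visit $z$, and visit only vertices whose row sums are at most $\lambda$. Their total weight is at most $2^k\sum_\eta\lambda^{k-|\eta|}H(\eta)$, where $\eta$ runs over the paths from $o$ to $z$ with $|\eta|\le k$.
\end{lemma}
\begin{proof}
Erase the loops made before the first visit to $z$, obtaining a path $\eta$ of length $\ell$. The walk consists of the $\ell$ steps of $\eta$, each preceded by a closed walk, followed by a final walk from $z$. There are $\binom k\ell\le2^k$ choices for the lengths of these $\ell+1$ walks. The choices for one of them, of length $i$, have total weight at most $\lambda^i$.
\end{proof}

\subsection{Averaged interactions}
For the averaged profiles, define
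\[
S_C=\sup_{k\ge0}C^kk^{-\gamma k}(P^k|x|)(o),\qquad 0^0=1 .
\]
We have $k^{-\gamma}P\le Q_k\le2k^{-1/2}I+2k^{-\gamma}P$. The first inequality gives $S_C\le R_C$. Conversely, $k^{-\gamma j}(P^j|x|)(o)\le(4C)^{-j}S_{4C}$ for $j\le k$, so the binomial theorem gives
\[
C^k(Q_k^k(1+|x|))(o)\le(4Ck^{-1/2})^k+\big(2Ck^{-1/2}+\tfrac12\big)^kS_{4C}.
\]
Thus $R_C\le c(1+S_{4C})$ with $c$ depending only on $C$. We may therefore replace $R_C$ by $S_C$ in Condition \ref{cond} and in the definition of admissibility.

\begin{proof}[Proof of Theorem \ref{th:mean}]
(i) Bound the supremum over $k\ge1$ in $S_C$ by the sum, and note that $\sum_kC^kk^{-\gamma k}<\infty$. Under the first hypothesis, $\E(P^k|x|)(o)$ is bounded in $k$ and $n$. Under the second, reversibility gives, for $k\ge1$,
\[
\sum_v(P^k|x|)(v)\le\sum_vD_v(P^k|x|)(v)=\sum_vD_v|x_v| .
\]
Markov's inequality, applied conditionally on $(G_n,x^n)$ in the second case, yields tightness.

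(ii) For $n\ge2$, use the law of large numbers to choose $J\ge3$ such that the average of $J$ independent copies of $|\xi|$ exceeds $n^{3n}$ with probability at least $1/2$. Let $G_n$ be a cycle of length $nJ$ together with a hub joined to every $n$-th vertex. A fraction $O(r/n)$ of the vertices lie within distance $r$ of the hub, so $G_n$ converges to $\Z$. From any vertex of the cycle, the random walk reaches the hub at some time $j\le n$ with probability at least $3^{-n}$. Taking $k=j+1$, we find that $S_1\ge(n+1)^{-n-1}3^{-n}n^{3n}$ with probability at least $1/2-o(1)$. This bound tends to infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:GW}]
Write $p_k=\PP(|\xi|>(\epsilon k)^{\gamma k})$. Suppose \eqref{eq:series} holds, and given $C$ choose $\epsilon$ with $C\epsilon^\gamma\le1$. The $k$-th term of $S_C$ is at most one unless $\max_{B_k}|x|>(\epsilon k)^{\gamma k}$. By \eqref{eq:vol}, the probability that this happens for some $k\ge j$ is $O(\sum_{k\ge j}\theta^kp_k)$, uniformly in $n$. So $S_C$ is tight.

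Conversely, suppose $\sum_k\theta^kp_k=\infty$ for some $\epsilon$. Let $T_k$ be the $k$-th generation of $G$. For $u\in T_k$, the entry $P^k(o,u)$ is the reciprocal of the product of the degrees of the $k$ strict ancestors of $u$. Let $Z_k$ count the $u\in T_k$ with $P^k(o,u)\ge e^{-\lambda k}$. By the branching property,
\[
\frac{\E[|T_k|-Z_k]}{\E|T_k|}=\PP\Big(\log D^*+\sum_{i=1}^{k-1}\log(1+\hD_i^*)>\lambda k\Big),
\]
where $D^*$ and the $\hD_i^*$ are independent size-biased versions of $D_o$ and $\hD$. By hypothesis $\E\log(1+\hD^*)<\infty$. If $\lambda$ exceeds this mean, the right side tends to zero. The Kesten--Stigum theorem \cite{KS} states, under our hypotheses on $\hD$, that $\theta^{-k}|T_k|$ converges almost surely to a limit that is positive with positive probability. Since $\E|T_k|=O(\theta^k)$, there is thus $c>0$ with $\PP(Z_k\ge c\theta^k)\ge2c$ for all large $k$.

If $\sum_kZ_kp_k$ were almost surely finite, it would be bounded on an event $\Omega_0$ of probability at least $1-c$. But $\E[Z_k;\Omega_0]\ge c^2\theta^k$ for large $k$, which contradicts $\sum_k\theta^kp_k=\infty$. So the sum diverges with positive probability. On that event, the second Borel--Cantelli lemma, applied given $G$, yields infinitely many $k$ with $(P^k|x|)(o)\ge e^{-\lambda k}(\epsilon k)^{\gamma k}$. Then $S_C=\infty$ for $C>e^\lambda\epsilon^{-\gamma}$.
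\end{proof}

\begin{proof}[Proof of Theorem \ref{th:scalefree}]
\textbf{Step 1: sufficiency.} We may take $p\in(3-\tau,1]$, so that $\E w^{2-p}<\infty$, and $n\ge w_0^2$. We show that
\begin{equation}\label{eq:frac}
\E\big[(P^k|x|)(o)^p\big]\le c^{k+1}
\end{equation}
with $c$ independent of $n$ and $k$. This implies $\sup_n\E S_C^p<\infty$. If $k+1>n/2$, then \eqref{eq:frac} follows from $\E\max_v|x_v|^p\le n\E|\xi|^p$. Otherwise, Lemma \ref{le:loop} with $\lambda=1$ and the subadditivity of $y\mapsto y^p$ give
\[
\E\big[(P^k|x|)(o)^p\big]\le2^k\,\E|\xi|^p\sum_{\ell\le k}\E\sum_{|\eta|=\ell}\ \prod_{i<\ell}D_{\eta_i}^{-p},
\]
where $\eta$ runs over paths from $o$.

Let $\bar w_v=w_v\wedge(n/w_0)$. The probability of the edge $uv$ lies between $\bar w_uw_0/n$ and $\bar w_u\bar w_v/n$. Condition on the weights and fix distinct vertices $\eta_0=o,\eta_1,\dots,\eta_\ell$. Let $Y_i$ count the neighbors of $\eta_i$ outside this set. The $Y_i$ are independent of one another and of the edges within the set. Each dominates a binomial variable with at least $n/2$ trials and success probability $\bar w_{\eta_i}w_0/n$. The bound $\E[(1+\mathrm{Bin}(N,q))^{-1}]\le1/(Nq)$ and Jensen's inequality give $\E(1+Y_i)^{-p}\le(w_0\bar w_{\eta_i}/2)^{-p}$. If $\eta$ is a path and $\ell\ge1$, then $D_{\eta_i}\ge1+Y_i$. Summing over at most $n^\ell$ sequences and averaging over the weights,
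\[
\E\sum_{|\eta|=\ell}\ \prod_{i<\ell}D_{\eta_i}^{-p}\le(2/w_0)^{p\ell}\,\E[w^{1-p}]\,\E[w^{2-p}]^{\ell-1}\,\E[w],\qquad\ell\ge1 .
\]
This proves \eqref{eq:frac}.

\textbf{Step 2: necessity.} Put $a=3-\tau$ and $s=1-a=\tau-2$. Then $\PP(w^*>r)\asymp r^{-s}$, and so $\PP(\hD\ge r)\asymp r^{-s}$ by Poisson concentration. Choose $K\ge2$ and $c>0$ such that
\[
\PP(K^i\le\hD<K^{i+1})\ge cK^{-is}\quad(i\ge0),\qquad\PP(|\xi|>r)\ge cr^{-a}\quad(r\ge1).
\]
Condition on the root having a child, fix one, and let $T_k$ be the set of its descendants at distance $k\ge1$ from $o$. For $u\in T_j$ with $\hD_u$ children, define
\[
A_u=\hD_u^{-a}\,\ind\{K^j\le\hD_u<K^{2j}\},\qquad m_j=\E\big[\hD^s;\,K^j\le\hD<K^{2j}\big]\ge cj .
\]
Thus $m_j$ is the mean of $\hD_uA_u$. Writing $u_j$ for the ancestor of $u$ in $T_j$, the sums
\[
M_k=\sum_{u\in T_k}\prod_{j=1}^{k-1}\frac{A_{u_j}}{m_j}
\]
form a nonnegative martingale of mean one. For $u\in T_j$ we have $A_u\le K^{-aj}$ and $\hD_uA_u\le K^{2sj}$. By independence within a generation,
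\[
\E(M_{k+1}-M_k)^2\le\frac{K^{2sk}}{m_k}\prod_{j=1}^{k-1}\frac{K^{-aj}}{m_j}\le c^{-k}K^{2sk-ak(k-1)/2}.
\]
This is summable, so $M_\infty=\lim_kM_k$ is positive with positive probability. For $u\in T_k$ we have $P^k(o,u)^a\ge D_o^{-a}2^{-ak}\prod_{j=1}^{k-1}A_{u_j}$. Consequently
\[
\sum_{u\in T_k}\PP\big(P^k(o,u)|x_u|>k^k\mid G\big)\ge D_o^{-a}(2k)^{-ak}c^k(k-1)!\,M_k .
\]
Since $a<1$, this tends to infinity on $\{M_\infty>0\}$. There, the second Borel--Cantelli lemma gives $(P^k|x|)(o)>k^k$ for infinitely many $k$, and so $S_2=\infty$.
\end{proof}

\subsection{Unnormalized interactions}
For the summed profile, let $\Lambda_v=1+2D_v$, $\chi(y)=y+\sqrt y$ and $f=1+|x|$. Then
\[
Q_k(v,u)=\chi(\Lambda_v/k)\,\Pi(v,u),\qquad\Pi(v,u)=\alpha(v,u)/\Lambda_v ,
\]
and $\Pi$ is a stochastic matrix. The off-diagonal entries of $Q_k$ along edges lie in $[1/k,2/\sqrt k]$.

\begin{proof}[Proof of Theorem \ref{th:sum}(i)]
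Since $\alpha$ is symmetric, $\Pi$ preserves the measure $\nu(v)=\Lambda_v/|G_n|$. Fix $r\in(1,p)$ with conjugate exponent $r'$. Given $C$, choose $c$ such that $\chi(y)\le e^{cy}/(2C)$ for all $y\ge0$. Apply H\"older's inequality along the stationary chain $\Pi$, with exponent $kr'$ for each of the $k$ factors $\chi$ and exponent $r$ for $f$. For $k\ge1$ this gives
\[
\frac1{|G_n|}\sum_v(Q_k^kf)(v)\le\|\chi(\Lambda/k)\|^k_{L^{kr'}(\nu)}\|f\|_{L^r(\nu)}\le(2C)^{-k}\|e^{c\Lambda}\|_{L^{r'}(\nu)}\|f\|_{L^r(\nu)} .
\]
Both norms on the right are tight by hypothesis, the second after another use of H\"older's inequality. Multiply by $C^k$, sum over $k$, and apply Markov's inequality given $(G_n,x^n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sum}(ii)]
\textbf{Step 1: sufficiency.} Assume \eqref{eq:wcond}, so that $\theta=\E w^2<\infty$. Fix $\epsilon\in(0,1)$. We claim that, outside an event whose probability tends to zero as $M\to\infty$ uniformly in $n$, the following hold.
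\begin{enumerate}[label=(\alph*)]
\item For every $k$, there are at most $MA^k$ paths from $o$ of length at most $k$, and $\max_{B_k}f\le MA^k$. Here $A$ depends only on $\theta$ and $p$.
\item For every $\ell$, each path of length $\ell$ from $o$ ends at a vertex $z$ with $\Lambda_z\le M+\epsilon\ell\log^+\ell$.
\end{enumerate}
The mean number of paths of length $\ell\ge1$ from $o$ is at most $\mw^2\theta^{\ell-1}$. Hence also $\E\max_{B_k}f^p=O(\theta^k)$, and Markov's inequality gives (a).

For (b), put $y_\ell=\epsilon\ell\log\ell/4$. Given the weights on a sequence of $\ell+1$ distinct vertices ending at $z$, the number of neighbors of $z$ outside the sequence is binomial with mean at most $\mw w_z$. It is independent of the edges within the sequence. By Chernoff's bound, it exceeds $y_\ell$ with probability at most $2^{-y_\ell}$ when $2e\mw w_z\le y_\ell$. So the mean number of paths of length $\ell$ whose endpoint has more than $y_\ell$ neighbors off the path is at most
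\[
\mw\,\theta^{\ell-1}\big(\E[w;\,2e\mw w>y_\ell]+\mw2^{-y_\ell}\big).
\]
By \eqref{eq:wcond}, the bracket decays faster than any exponential in $\ell$, so these numbers are summable. For the remaining paths, $\Lambda_z\le1+2\ell+2y_\ell\le\epsilon\ell\log\ell$ when $\ell$ is large. For bounded $\ell$ the degrees are tight by local convergence. This proves the claim.

On this event, group the walks of length $k$ according to a visited vertex $z$ with the largest $\Lambda_z$. Lemma \ref{le:loop} gives
\[
(Q_k^kf)(o)\le M^2(2A^2)^k\max_{0\le\ell\le k}\Big(\frac2{\sqrt k}\Big)^{\ell}\chi\Big(\frac{M+\epsilon\ell\log k}k\Big)^{k-\ell}.
\]
Let $k\ge\max(M/\epsilon,\epsilon^{-2})$, and write $s=\ell/k$ and $y=s\log k$. The value of $\chi$ above is at most $\chi(\epsilon(1+y))\le2\sqrt\epsilon(1+y)$, and $\epsilon^{-s/2}\le e^{y/4}$. So the $k$-th root of the expression inside the maximum is at most
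\[
2e^{-y/2}(1+y)\,\epsilon^{(1-s)/2}\le2\sqrt\epsilon\,(1+y)e^{-y/4}\le4\sqrt\epsilon .
\]
Thus $(Q_k^kf)(o)\le M^2(8A^2\sqrt\epsilon)^k$ for all such $k$. Given $C$, choose $\epsilon$ with $8A^2C\sqrt\epsilon\le1$ to conclude that $R_C$ is tight.

\textbf{Step 2: necessity.} The limit tree is supercritical. Truncating its offspring law shows that, for some $\delta>0$, with positive probability generation $\ell$ has at least $e^{\delta\ell}$ vertices for all large $\ell$. For fixed $\epsilon>0$ and large $w$,
\[
\sum_{\ell\ge1}e^{\delta\ell}\,\ind\{\epsilon\ell\log\ell<w\}\ge\exp\Big(\frac{\delta w}{3\epsilon\log w}\Big),
\]
as the term $\ell=\lfloor w/(2\epsilon\log w)\rfloor$ shows. If \eqref{eq:wcond} fails, then $\sum_\ell e^{\delta\ell}\PP(w>\epsilon\ell\log\ell)=\infty$ for small $\epsilon$. Since $w^*$ stochastically dominates $w$, it follows that $\sum_\ell e^{\delta\ell}\PP(\hD\ge\epsilon'\ell\log\ell)=\infty$ with $\epsilon'=\mw\epsilon/2$.

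Reveal the tree in breadth-first order and apply the conditional Borel--Cantelli lemma. With positive probability, infinitely many generations $\ell$ contain a vertex $z$ with $D_z\ge k:=\lfloor\epsilon'\ell\log\ell\rfloor$. For large $\ell$ we have $\ell\le k\le\ell^2$ and $Q_k(z,z)\ge1$. The walk that goes straight to $z$ and then stands still gives
\[
(Q_k^kf)(o)\ge k^{-\ell}\ge e^{-3k/\epsilon'}.
\]
Hence $R_C(G,x)=\infty$ for $C>e^{3/\epsilon'}$.
\end{proof}

\subsection{Confining drifts}

\begin{proof}[Proof of Theorem \ref{th:confine}]
(i) Whatever the value of $x_v$, the flow satisfies $|\phi_v(t)|\le((p-1)t)^{-1/(p-1)}$. This bound belongs to $L^1(0,T)$ if $p>2$, and to $L^2(0,T)$ if $p>3$. Along $\phi$, both $|b|$ and $|\sigma|$ are at most a constant times $1+|\phi_v(t)|+(P|\phi(t)|)_v$. Under either hypothesis, $g^T$ is therefore bounded uniformly in $G$, $x$ and $v$. The row sums of $Q_k$ are at most $4/\sqrt k$, so $[g^T]_C$ is uniformly bounded too. The construction of Section \ref{se:suff} and Propositions \ref{pr:law} and \ref{pr:prob} now apply.

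(ii) In the first case take $b=(P|X(t)|)_v\,e_1$, $\sigma=0$ and $q=1$. In the second take $b=0$, $\sigma=(P|X(t)|)_v\,I_d$ and $q=2$. In both cases $p-1\le q$. On the cycle of length $n$, start one vertex $z$ at $\rho e_1$ and all others at zero. We claim that, for every $v$ and every $t>0$,
\begin{equation}\label{eq:J}
J_v(t):=\int_0^t|X_v(s)|^q\,ds\to\infty\qquad\text{in probability as }\rho\to\infty .
\end{equation}
We use induction on the distance from $z$. So suppose that $v=z$, or that \eqref{eq:J} holds at a neighbor of $v$ for all $t>0$. Put $A(s)=\int_0^s|X_v|^{p-1}\le s+J_v(s)$ and $Y=e^AX_v$. Then $Y(0)=x_v$ and $dY=e^A(b\,ds+\sigma\,dW_v)$. The clock $\zeta(s)=\int_0^se^{qA}(P|X|)_v^q$ is nondecreasing, and $|x_v|+\zeta(t/2)\to\infty$ in probability.

In the first case $Y=(|x_v|+\zeta)e_1$. In the second, $Y=x_v+\widetilde W(\zeta)$ for a Brownian motion $\widetilde W$ in $\R^d$, which is transient. In either case $\inf_{t/2\le s\le t}|Y(s)|\to\infty$ in probability. Now \eqref{eq:J} follows from
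\[
J_v(t)\,e^{q(t+J_v(t))}\ge\frac t2\inf_{t/2\le s\le t}|Y(s)|^q .
\]
Choose $\rho=\rho_n$ so large that $\min_v\|X_v\|_{*,1}>n$ with probability at least $1/2$. The marked cycles converge to $\Z$ with zero marks, but the particle at a uniform root is not tight.
\end{proof}

\appendix

\section{The equation for one particle}\label{ap:one}

\begin{proof}[Proof of Lemma \ref{le:one}]
Let $\omega(t)=\int_0^tB\,ds+\int_0^t\Sigma\,dW$. For $V=Z-\omega$, the equation is the ordinary differential equation $\dot V=F(V+\omega)$. Peano's theorem gives a local solution. Monotonicity gives uniqueness, and also the bound $\langle V,F(V+\omega)\rangle\le|V||F(\omega)|$, which excludes blow-up. By the Arzel\`a--Ascoli theorem and uniqueness, the solution on $[0,t]$ depends continuously on $\omega|_{[0,t]}$. It is therefore adapted.

Denote the three terms in the bracket of the asserted estimate by $I_0,I_1,I_2$. Stop $Z-Z'$ when its norm reaches a large level, and let $z<\infty$ be the $\|\cdot\|_{2,t}$ norm of the stopped process. In It\^o's formula for $|Z-Z'|^2$, the contribution of $F$ is nonpositive. The Cauchy--Schwarz inequality and Davis' inequality $\E\sup|M|\le3\E\langle M\rangle^{1/2}$ then give
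\[
z^2\le I_0^2+2zI_1+6zI_2+I_2^2 .
\]
Hence $z\le I_0+2I_1+7I_2$. Let the level tend to infinity.
\end{proof}

\section{A Markovian extremal system}\label{ap:markov}

Give particle $v$ the state $(x_v,Y_v,Z_v)\in\R^d\times\R\times\R^3$. The first block is constant in time, $Y_v(0)=0$, $Z_v(0)=0$, and
\[
dY_v=(\alpha U)_v\,dt,\qquad dZ_v=(\beta U)_v\,dW_v,\qquad U_v=|x_v|+|Y_v|+\sqrt{1+|Z_v|^2},
\]
where $W_v$ is now three-dimensional. These coefficients depend only on the current states and satisfy Assumption A in dimension $d+4$. We show that Proposition \ref{pr:lower} holds for this system, with exponent $-1/4$ and another constant in place of $160$. The proof that (iii) implies (i) in Theorem \ref{th:law} then goes through as before.

The function $(1+|z|^2)^{-1/2}$ is bounded and superharmonic on $\R^3$, so $\varrho_v=(1+|Z_v|^2)^{-1/2}$ is a supermartingale. The quantity $1/U_v=\varrho_v/(1+(|x_v|+Y_v)\varrho_v)$ is concave and increasing in $\varrho_v$, and decreasing in the nondecreasing process $Y_v$. It is therefore a supermartingale. Weighted harmonic means are concave and increasing, so $1/(\alpha U)_v$ is a supermartingale as well. The same is true of $1/(\beta U)_v$, unless row $v$ of $\beta$ vanishes.

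Define $A$, $S$ and $q$ as in the proof of Proposition \ref{pr:lower}, condition on $\FF_t$, and let $\delta\in(0,1)$. By the maximal inequality, $(\alpha U)_v\ge\delta A$ and $(\beta U)_v\ge\delta S$ on $[t,t+h]$, except with probability $2\delta$. In that case $Y_v(t+h)\ge\delta hA$, and $Z_v(t+h)-Z_v(t)$ is the value of a Brownian motion $\widetilde W$ at a time no smaller than $r_0=\delta^2hS^2$. In $\R^3$, for any $z$ and any $r_0>0$,
\[
\PP\Big(\inf_{r\ge r_0}|z+\widetilde W(r)|<\delta\sqrt{r_0}\Big)\le\delta\sqrt{r_0}\;\E|z+\widetilde W(r_0)|^{-1}\le\delta .
\]
Therefore $\PP(U_v(t+h)<\delta^2q\mid\FF_t)\le3\delta$, which gives $\E[U_v(t+h)^{-1/4}\mid\FF_t]\le2\sqrt3\,q^{-1/4}$. Since $U(0)=1+|x|$, Step 2 of that proof applies with $\|Z\|_-=\E[Z^{-1/4}]^{-4}$.

\end{document}
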